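\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title[A direct proof of the $T1$ criterion on $H^p_L$]{A direct proof of the $T1$ criterion on Hardy spaces associated to Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\Delta+V$ be a Schr\"odinger operator with a reverse H\"older potential. Bui, Li and Ly characterised, in terms of $T^*1$, the generalised Calder\'on--Zygmund operators $T$ that are bounded on the Hardy space $H^p_L(\Rn)$, or from $H^p_L(\Rn)$ to $H^p(\Rn)$. We derive every implication in their theorem from one elementary pointwise expansion of the heat maximal function. The proof treats $p=1$ and $p<1$ together, and needs no molecular decomposition and no duality with BMO type spaces.
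\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a classical Calder\'on--Zygmund operator $T$, boundedness on $H^1(\Rn)$ amounts to the cancellation condition $T^*1=0$. The Hardy spaces of Dziuba\'nski and Zienkiewicz \cite{DZ1,DZ2} require less cancellation. They are associated to
\[
L=-\Delta+V\quad\text{on }\Rn,\qquad n\ge3,\qquad V\in RH_\sigma,\quad \sigma>n/2.
\]
Here $V\in RH_\sigma$ means that $V\geq 0$ is locally integrable, is not identically zero, and satisfies $(|B|^{-1}\int_BV^\sigma)^{1/\sigma}\le C|B|^{-1}\int_BV$ on all balls $B$.

In this setting exact cancellation gives way to a bound on mean oscillation. Criteria of this kind were found for BMO type spaces by Betancor et al.\ \cite{BCFST} and Ma et al.\ \cite{MSTZ}, and for the Hardy spaces $H^p_L$ by Bui, Li and Ly \cite{BLL}. In \cite{BLL}, sufficiency rests on a molecular characterisation of $H^p_L$, with one kind of molecule for $p<1$ and another for $p=1$. Necessity is proved separately, by passing to the dual space and testing $T^*$ on special functions from \cite{MSTZ}. Extensions to more general spaces appear in \cite{BDK,Ky}; the latter treats $p=1$, again through molecules and duality.

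The work closest to ours is that of Dafni, Lau, Picon and Vasconcelos \cite{DLPV1,DLPV2} on Goldberg's spaces $h^p$, which correspond to constant $V$. They obtain sufficiency from molecules with approximate cancellation. For necessity they split the image of an atom into an atomic series and a compactly supported remainder, and bound the grand maximal function of the remainder from below.

Our purpose is to give a simpler proof of the main theorem of \cite{BLL}. The simplifications are these.
\begin{enumerate}[(i)]
\item The image $Ta$ of an atom is never decomposed into atoms. We compute its maximal function directly, up to an error that is bounded in $L^p$.
\item The resulting estimate is two-sided, so it gives necessity and sufficiency together. Dual spaces, predual spaces and grand maximal functions do not enter.
\item The same computation covers $p=1$, $p<1$ and the target space $H^p$.
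\end{enumerate}

\subsection{Main result}

Put $\sigma_0=2-n/\sigma$, and let
\[
\rho(x)=\sup\Big\{r>0: r^{2-n}\int_{B(x,r)}V\le1\Big\}
\]
be Shen's critical radius \cite{Sh}. For a ball $B=B(x_B,r_B)$ we write $\rho_B=\rho(x_B)$. The space of bounded functions with bounded support is denoted by $L^\infty_c$.

\begin{Definition}[\cite{BLL}]
Let $\gamma>0$ and $1<\theta<\infty$. Let $T$ be a bounded linear operator on $L^\theta$ with a kernel $K$, locally integrable off the diagonal, such that $Tf(x)=\int K(x,y)f(y)\,dy$ for $f\in L^\infty_c$ and a.e.\ $x\notin\supp f$. We write $T\in GCZO_\rho(\gamma,\theta)$ if
\begin{equation}\label{size}
\Big(\int_{R<|x-z|<2R}|K(x,y)|^\theta dx\Big)^{1/\theta}\le C_NR^{-n/\theta'}\Big(\frac{\rho(z)}{R}\Big)^N
\end{equation}
whenever $N>0$, $|y-z|<\rho(z)$ and $R>2\rho(z)$, and if
\begin{equation}\label{smooth}
\Big(\int_{2^{k+1}B\setminus2^kB}|K(x,y)-K(x,x_B)|^\theta dx\Big)^{1/\theta}\le C2^{-k\gamma}|2^kB|^{-1/\theta'}
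\end{equation}
whenever $B$ is a ball, $y\in B$ and $k\ge1$.
\end{Definition}

The function $T^*1\in L^{\theta'}_{\rm loc}$ is defined at the start of Section \ref{sec:proof}. With $b_B$ the mean of $b$ over $B$, set
\[
\osc_B(b)=\Big(\frac1{|B|}\int_B|b-b_B|^{\theta'}\Big)^{1/\theta'}.
\]

\begin{Theorem}[{\cite[Theorem 1.2]{BLL}}]\label{main}
Let $0<\gamma<\sigma_0$ and $T\in GCZO_\rho(\gamma,\theta)$.
\begin{enumerate}[\upshape(a)]
\item $T$ is bounded on $H^1_L$ if and only if
\[
\sup_{B:\,r_B\le\rho_B/2}\ \log\Big(\frac{\rho_B}{r_B}\Big)\osc_B(T^*1)<\infty.
\]
\item For $\frac n{n+\gamma\wedge1}<p<1$, $T$ is bounded on $H^p_L$ if and only if
\[
\sup_{B:\,r_B\le\rho_B/2}\ \Big(\frac{\rho_B}{r_B}\Big)^{n(1/p-1)}\osc_B(T^*1)<\infty.
\]
\item For $\frac n{n+\gamma}<p\le1$, $T$ is bounded from $H^p_L$ to $H^p$ if and only if $T^*1=0$.
\end{enumerate}
\end{Theorem}

In \cite{BLL} the range in (b) is printed with $\gamma$ in place of $\gamma\wedge1$, although the Hardy space results used there assume $p>\frac n{n+1}$. This restriction cannot be dropped. We show in Section \ref{sec:large} that $\gamma>1$ forces $T$ to be a multiplication operator, and that for $V\equiv1$ the equivalence in (b) fails at each of the additional exponents.

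The idea of the proof is that, for a function $g$ concentrated near a ball $B$,
\[
\sup_{t>0}|e^{-tL}g(x)|=\Big|\int g\Big|\,\sup_{t>0}p_t(x,x_B)+\text{error},\qquad x\notin B,
\]
where $p_t$ is the heat kernel of $L$. The factor $\sup_tp_t(x,x_B)$ behaves like $|x-x_B|^{-n}$ cut off at distance $\rho_B$, and its $L^p$ norm outside $B$ produces the weights in (a) and (b). For the Laplacian there is no cutoff and this norm is infinite, which gives (c).

Several ingredients are borrowed. Reading off $\int g$ from a lower bound for a maximal function, and recovering $\osc_B(T^*1)$ from atoms of mean zero, are ideas found in \cite{DLPV2}; see also \cite{Ky} for a formulation in terms of $\int Ta$. We measure concentration by weighted norms, as in the classical theory of molecules \cite{TW}. Lemma \ref{lem:Ta} is the usual kernel computation, a version of which is in \cite{BLL}.

Section \ref{sec:prelim} lists background results. Section \ref{sec:hardy} recalls the Hardy spaces and proves the expansion, and Section \ref{sec:proof} deduces the theorem for $p>\frac n{n+1}$. Section \ref{sec:large} concerns only the degenerate case $\gamma>1$.

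We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of the functions, balls and points involved, and $A\sim A'$ if also $A'\lesssim A$. Further, $a\wedge b=\min\{a,b\}$, $\theta'$ is the exponent conjugate to $\theta$, and $M$ is the Hardy--Littlewood maximal operator.

\section{Preliminaries}\label{sec:prelim}

By \cite[Lemma 1.4]{Sh}, $\rho$ is bounded above and below by positive constants on each compact set. Let $p_t(x,y)$ and $h_t(x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$ be the kernels of $e^{-tL}$ and $e^{t\Delta}$. We use three standard estimates, which are also collected in \cite[Section 4.1]{MSTZ}.

\begin{Proposition}[\cite{DZ2,DZ3}]
Let $0<\beta<\sigma_0\wedge1$. There is $c>0$ such that, with $G_t(x)=t^{-n/2}e^{-c|x|^2/t}$,
\begin{align}
0\le p_t(x,y)&\le C_NG_t(x-y)\big(1+\sqrt t/\rho(y)\big)^{-N}&&\text{for all }N\ge0,\label{upper}\\
|p_t(x,y)-p_t(x,z)|&\lesssim\big(|y-z|/\sqrt t\big)^\beta G_t(x-z)&&\text{if }|y-z|<\sqrt t,\label{holder}\\
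|p_t(x,y)-h_t(x,y)|&\lesssim t^{-n/2}\big(\sqrt t/\rho(y)\big)^\beta&&\text{if }\sqrt t\le\rho(y).\label{compare}
\end{align}
\end{Proposition}

The kernel $h_t$ also satisfies \eqref{holder}, and \eqref{upper} with $N=0$.

We also use the Calder\'on--Zygmund theorem \cite[Chapter I, \S5]{St}: if $T$ is bounded on $L^\theta$ and its kernel satisfies
\[
\sup_{y\neq z}\int_{|x-z|>4|y-z|}|K(x,y)-K(x,z)|\,dx<\infty,
\]
then $T$ is bounded on $L^q$ for $1<q<\theta$.

Throughout Sections \ref{sec:hardy} and \ref{sec:proof} we fix $\frac n{n+\gamma\wedge1}<p\le1$. We choose $q\in(1,\theta)$ close to $1$, and then $\beta$, so that
\[
\alpha:=n\Big(\frac1p-1\Big)\ <\ \kappa:=n\Big(\frac1p-\frac1q\Big)\ <\ \beta\ <\ \gamma\wedge1.
\]

\section{Hardy spaces associated with Schr\"odinger operators}\label{sec:hardy}

\subsection{Hardy spaces}

Let $\MM_Lf=\sup_{t>0}|e^{-tL}f|$ and $\MM_0f=\sup_{t>0}|e^{t\Delta}f|$. The space $H^p_L$ is the completion of $\{f\in L^\infty_c:\MM_Lf\in L^p\}$ under $\|f\|_{H^p_L}=\|\MM_Lf\|_p$. The classical space $H^p$ consists of the tempered distributions with $\|f\|_{H^p}=\|\MM_0f\|_p<\infty$. Below, $(\MM,k_t)$ stands for either $(\MM_L,p_t)$ or $(\MM_0,h_t)$. In both cases $\MM f\lesssim Mf$.

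\begin{Definition}
An atom on a ball $B$ is a bounded function $a$ vanishing outside $B$, such that $\|a\|_\theta\le|B|^{1/\theta-1/p}$, and $\int a=0$ if $r_B<\rho_B/4$.
\end{Definition}

We put no upper bound on $r_B$, so every $f\in L^\infty_c$ is a multiple of an atom. The only fact about $H^p_L$ that we quote is the atomic decomposition, valid for $\frac n{n+\sigma_0\wedge1}<p\le1$.

\begin{Proposition}[\cite{DZ1,DZ2}]\label{atomic}
If $f\in L^\infty_c$, then $f=\sum_j\lambda_ja_j$ in the sense of distributions, where $a_j$ is an atom on a ball $B_j=B(x_j,r_j)$, $\|a_j\|_\infty\le|B_j|^{-1/p}$, and $\sum_j|\lambda_j|^p\lesssim\|\MM_Lf\|_p^p$.
\end{Proposition}

As usual, passing from atoms to general functions needs a justification (see \cite{Bo}). A cutoff and a mollification provide one.

\begin{Lemma}\label{lem:ext}
Let $S$ be a bounded linear operator on $L^q$. If $\|\MM Sa\|_p\lesssim1$ for all atoms $a$, then $\|\MM Sf\|_p\lesssim\|\MM_Lf\|_p$ for all $f\in L^\infty_c$.
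\end{Lemma}

\begin{proof}
If $f_m\to f$ in $L^q$, then $\MM Sf\le\liminf_m\MM Sf_m$ pointwise. By Fatou's lemma it is therefore enough to approximate $f$ in $L^q$ by finite combinations of atoms whose coefficients have $\ell^p$ quasi-norm $\lesssim\|\MM_Lf\|_p$.

Decompose $f$ as in Proposition \ref{atomic}. Let $\eta_R=\eta(\cdot/R)$, where $\eta\in C_c^\infty$ equals $1$ near $0$. For large $R$ we have $f=\eta_Rf$, and so
\[
f_R:=\sum_j\lambda_j\eta_R(x_j)a_j=f-\sum_j\lambda_j\big(\eta_R-\eta_R(x_j)\big)a_j .
\]
Since $|\eta_R-\eta_R(x_j)|\lesssim(r_j/R)^\kappa$ on $B_j$ and $\|a_j\|_q\lesssim r_j^{-\kappa}$, the last series has $L^q$ norm $\lesssim R^{-\kappa}\sum_j|\lambda_j|$. Thus $f_R\to f$ in $L^q$.

Now fix $R$. Let $\varphi_\varepsilon$ be a standard mollifier supported in $B(0,\varepsilon)$, with $4\varepsilon<\inf_{\supp\eta_R}\rho$. For each $j$ with $\eta_R(x_j)\ne0$ we have
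\[
\|\varphi_\varepsilon*a_j\|_\infty\lesssim(r_j+\varepsilon)^{-n/p}.
\]
This is clear if $r_j\ge\varepsilon$. If $r_j<\varepsilon$, then $\int a_j=0$, so the left side is $\lesssim\varepsilon^{-n-1}r_j^{1-\alpha}\le\varepsilon^{-n/p}$. As mollification preserves integrals, $\varphi_\varepsilon*a_j$ is a fixed multiple of an atom on $B(x_j,r_j+\varepsilon)$, and its $L^q$ norm is $\lesssim\varepsilon^{-\kappa}$. Hence the series $\varphi_\varepsilon*f_R=\sum_j\lambda_j\eta_R(x_j)\,\varphi_\varepsilon*a_j$ converges in $L^q$. Since $\varphi_\varepsilon*f_R\to f_R$ in $L^q$, its partial sums give the required approximations.
\end{proof}

\subsection{An expansion of the maximal function}

Put $k^*(x,y)=\sup_{t>0}k_t(x,y)$, so that $k^*(x,y)\lesssim|x-y|^{-n}$. For a ball $B$ set
\[
w_B(y)=\Big(1+\frac{|y-x_B|}{r_B}\Big)^\beta,\qquad N_B(g)=r_B^\alpha\|w_Bg\|_1+r_B^\kappa\|w_Bg\|_q .
\]
The following estimate is the main step. It assumes no cancellation of $g$.

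\begin{Proposition}\label{key}
If $N_B(g)<\infty$, then
\[
\Big\|\,\MM g-\Big|\int g\Big|\,k^*(\cdot,x_B)\chi_{B^c}\Big\|_p\lesssim N_B(g).
\]
\end{Proposition}

\begin{proof}
On $B$, H\"older's inequality and the maximal theorem give $\|\MM g\|_{L^p(B)}\lesssim r_B^\kappa\|g\|_q$. Let $x\notin B$ and $d=|x-x_B|$. For all $y$ and $t$,
\begin{equation}\label{kernel}
|k_t(x,y)-k_t(x,x_B)|\lesssim\Big(\frac{|y-x_B|}{d}\Big)^\beta\big(G_t(x-y)+d^{-n}\big).
\end{equation}
Indeed, if $|y-x_B|\ge d/2$, we bound the two kernels separately by \eqref{upper}. Otherwise $|x-y|\ge d/2$, and the left side is
\[
\lesssim\big(|y-x_B|/\sqrt t\big)^\beta\,t^{-n/2}e^{-cd^2/4t}\lesssim|y-x_B|^\beta d^{-n-\beta},
\]
by \eqref{holder} when $|y-x_B|<\sqrt t$ and by \eqref{upper} when $|y-x_B|\ge\sqrt t$.

Integrating \eqref{kernel} against $|g(y)|$ and taking the supremum over $t$ gives
\[
\Big|\MM g(x)-\Big|\int g\Big|\,k^*(x,x_B)\Big|\lesssim\Big(\frac{r_B}d\Big)^\beta\Big(M(w_Bg)(x)+d^{-n}\|w_Bg\|_1\Big).
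\]
Because $\beta>\kappa>\alpha$, we have
\[
\|(r_B/d)^\beta\|_{L^{n/\kappa}(B^c)}\sim r_B^\kappa,\qquad\|(r_B/d)^\beta d^{-n}\|_{L^p(B^c)}\sim r_B^\alpha .
\]
H\"older's inequality with $\frac1p=\frac\kappa n+\frac1q$ and the $L^q$ boundedness of $M$ finish the proof.
\end{proof}

Next we find the size of the main term when $k_t=p_t$. Define
\[
\Omega(B)=r_B^{-\alpha}\|p^*(\cdot,x_B)\|_{L^p(B^c)},\qquad
\omega(B)=\begin{cases}\log(\rho_B/r_B),&r_B\le\rho_B/2,\ p=1,\\ (\rho_B/r_B)^\alpha,&r_B\le\rho_B/2,\ p<1,\\ 1,&r_B>\rho_B/2.\end{cases}
\]

\begin{Lemma}\label{lem:weight}
For every ball $B$ we have $1+\Omega(B)\sim\omega(B)$.
\end{Lemma}

\begin{proof}
Let $d=|x-x_B|$ and $X=\rho_B/r_B$. By \eqref{upper} with $N=0$ and $N=1$, we have $p^*(x,x_B)\lesssim d^{-n}(1\wedge\frac{\rho_B}d)$. By \eqref{compare} with $t=d^2$, there is $c_0\in(0,1)$ such that $p^*(x,x_B)\gtrsim d^{-n}$ for $d\le c_0\rho_B$. Integrating in $s=d/r_B$, we get
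\[
\int_{\{1<s<c_0X\}}s^{\alpha p}\,\frac{ds}s\ \lesssim\ \Omega(B)^p\ \lesssim\ \int_1^\infty s^{\alpha p}\Big(1\wedge\frac Xs\Big)^p\frac{ds}s .
\]
The right side is $\lesssim\omega(B)^p$ because $\alpha<1$. The left side is $\gtrsim\omega(B)^p$ if $c_0X\ge2$, and otherwise $\omega(B)\sim1$. Since always $\omega(B)\gtrsim1$, the lemma follows.
\end{proof}

In particular $\|\MM_Lg\|_p\lesssim\omega(B)N_B(g)$. If $N_B(g)<\infty$, the truncations $g_m=g\chi_{\{|x|\le m,\,|g|\le m\}}\in L^\infty_c$ satisfy $N_B(g-g_m)\to0$. So every such $g$ belongs to the completion $H^p_L$, and $\|g\|_{H^p_L}=\|\MM_Lg\|_p$.

\section{Proof of the $T1$ criterion for $H^p_L(\Rn)$}\label{sec:proof}

Let $T\in GCZO_\rho(\gamma,\theta)$. Applying \eqref{smooth} to $B(z,2|y-z|)$, using H\"older's inequality and summing over annuli, we obtain
\begin{equation}\label{horm}
\int_{|x-z|>R}|K(x,y)-K(x,z)|\,dx\lesssim\Big(\frac{|y-z|}R\Big)^\gamma,\qquad R\ge4|y-z|.
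\end{equation}
Hence $T$ is bounded on $L^q$, and Lemma \ref{lem:ext} applies to it.

Let $T^*$ be the transpose of $T$. As in \cite{MSTZ,BLL}, on a ball $B$ with $r_B\ge\rho_B$ one sets
\[
T^*1(y)=T^*\chi_{4B}(y)+\int_{(4B)^c}K(x,y)\,dx,\qquad y\in B.
\]
The first term is in $L^{\theta'}$. Moreover $\sup_{y\in B}\int_{(4B)^c}|K(x,y)|\,dx<\infty$, by \eqref{horm} with $z=x_B$ and \eqref{size} with $y=z=x_B$. Fubini's theorem now gives
\begin{equation}\label{T1}
\int Tf=\int f\,T^*1
\end{equation}
for bounded $f$ supported in $B$. So the definition does not depend on $B$, and \eqref{T1} holds for all $f\in L^\infty_c$.

\begin{Lemma}\label{lem:Ta}
If $a$ is an atom on $B$, then $N_B(Ta)\lesssim1$.
\end{Lemma}

\begin{proof}
For a.e.\ $x\notin16B$,
\[
Ta(x)=\int_B\big(K(x,y)-K(x,x_B)\big)a(y)\,dy+K(x,x_B)\int a .
\]
We estimate the first term by \eqref{smooth} and Minkowski's inequality. The second vanishes unless $\rho_B\le4r_B$, and then \eqref{size} applies with $y=z=x_B$ and $N=\gamma$. As $\|a\|_1\le|B|^{1-1/p}$, this gives
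\[
\|Ta\|_{L^\theta(2^{k+1}B\setminus2^kB)}\lesssim2^{-k\gamma}|2^kB|^{-1/\theta'}|B|^{1-1/p},\qquad k\ge4.
\]
Also $\|Ta\|_{L^\theta(16B)}\lesssim|B|^{1/\theta-1/p}$. For $s\in\{1,q\}$, H\"older's inequality then yields
\[
\|w_BTa\|_s\lesssim\sum_{k\ge0}2^{k(\beta-\gamma)}|2^kB|^{1/s-1}|B|^{1-1/p}\lesssim|B|^{1/s-1/p}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for $p>\frac n{n+1}$]
For an atom $a$ on $B$ put $\mu(a)=r_B^\alpha|\int a\,T^*1|$. By \eqref{T1} and Lemma \ref{lem:Ta}, $\mu(a)\le N_B(Ta)\lesssim1$. Proposition \ref{key} with $g=Ta$ shows that $\|Ta\|_{H^p_L}^p$ and $(\Omega(B)\mu(a))^p$ differ by at most a constant. By Lemma \ref{lem:weight}, therefore,
\begin{equation}\label{twosided}
1+\|Ta\|_{H^p_L}\ \sim\ 1+\omega(B)\,\mu(a).
\end{equation}
We also have
\begin{equation}\label{dual}
\sup\Big\{\mu(a): a\text{ is an atom on }B,\ \int a=0\Big\}\sim\osc_B(T^*1).
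\end{equation}
The upper bound is H\"older's inequality. For the lower bound take $a=\frac12(u-u_B)\chi_B$, where $u$ is bounded and $\|u\|_{L^\theta(B)}\le|B|^{1/\theta-1/p}$. Then $\int a\,T^*1=\frac12\int_Bu\,(T^*1-(T^*1)_B)$, and we take the supremum over $u$.

\smallskip
\noindent\underline{The `if' parts of (a) and (b).}
Let $a$ be an atom on $B$. If $r_B<\rho_B/4$, then $\int a=0$, so $\omega(B)\mu(a)\lesssim1$ by \eqref{dual} and the hypothesis. If $r_B\ge\rho_B/4$, both $\omega(B)$ and $\mu(a)$ are bounded. Thus $\|Ta\|_{H^p_L}\lesssim1$ by \eqref{twosided}, and Lemma \ref{lem:ext} shows that $T$ is bounded on $H^p_L$.

\smallskip
\noindent\underline{The `only if' parts of (a) and (b).}
Let $a$ be an atom on $B$ with $\int a=0$. Proposition \ref{key} gives $\|a\|_{H^p_L}\lesssim N_B(a)\lesssim1$, so $\|Ta\|_{H^p_L}\lesssim1$. By \eqref{twosided} and \eqref{dual}, $\omega(B)\osc_B(T^*1)\lesssim1$.

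\smallskip
\noindent\underline{Part (c).}
The function $h^*(x,x_B)=c_n|x-x_B|^{-n}$ is not in $L^p(B^c)$. So by Proposition \ref{key} and Lemma \ref{lem:Ta}, an atom $a$ satisfies $\MM_0Ta\in L^p$ if and only if $\int a\,T^*1=0$, and in that case $\|\MM_0Ta\|_p\lesssim1$. If $T^*1=0$, Lemma \ref{lem:ext} now shows that $T$ is bounded from $H^p_L$ to $H^p$. Conversely, if $T$ maps $H^p_L$ into $H^p$, then $T^*1$ annihilates every atom, hence all of $L^\infty_c$. Thus $T^*1=0$.
\end{proof}

\section{The degenerate case $\gamma>1$}\label{sec:large}

The exponents $\frac n{n+\gamma}<p\le\frac n{n+1}$ occur only when $\gamma>1$. For them $\alpha=n(1/p-1)$ lies in $[1,2)$. We show that (c) remains true for these exponents and that (b) does not.

\begin{Proposition}
Let $T\in GCZO_\rho(\gamma,\theta)$ with $\gamma>1$. Then $T$ is multiplication by the bounded function $T^*1$, and the equivalence in Theorem \ref{main}{\upshape(c)} holds for all $0<p\le1$.
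\end{Proposition}

\begin{proof}
Let $B$ be a ball. On the connected set $\Rn\setminus\overline B$, the function $T^*\chi_B=\int_BK(x,\cdot)\,dx$ is locally H\"older continuous of order $\gamma>1$, by \eqref{horm}. It is therefore constant there, and the constant is $0$ because $T^*\chi_B\in L^{\theta'}$. So $\int_BTf=0$ whenever $f$ vanishes on $B$. By Lebesgue's differentiation theorem, $Tf=0$ a.e.\ on any open set where $f$ vanishes. Consequently $\chi_BTf=T(\chi_Bf)$, and \eqref{T1} gives $\int_BTf=\int_Bf\,T^*1$ for all balls $B$ and all $f\in L^\infty_c$. Thus $Tf=f\,T^*1$, and $T^*1\in L^\infty$ since $T$ is bounded on $L^\theta$.

If $T^*1=0$, then $T=0$. Conversely, suppose that $T$ maps $H^p_L$ into $H^p$. Each $f\in L^\infty_c$ lies in $H^p_L$, by \eqref{upper} with $N$ large. Hence $\MM_0Tf\in L^p\cap L^\infty\subset L^1$, and the proof of (c) for $p=1$ gives $T^*1=0$.
\end{proof}

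This completes the proof of Theorem \ref{main}.

\begin{Example}
Let $V\equiv1$, so that $\rho$ is constant, $e^{-tL}=e^{-t}e^{t\Delta}$, and $\sigma$ may be arbitrarily large. Let $1\le\alpha<2$ and
\[
Tf=bf,\qquad b(x)=\sum_{k\ge1}2^{-k\alpha}\cos(2^kx_1).
\]
Then $K=0$ and $T^*1=b$. The condition in (b) would give $|\nabla(\varphi_\varepsilon*b)|\lesssim\varepsilon^{\alpha-1}$ for small $\varepsilon$, making $b$ constant if $\alpha>1$ and Lipschitz if $\alpha=1$. The Fourier coefficients of $b$ rule out both.

Nevertheless $T$ is bounded on $H^p_L$. Let $f\in L^\infty_c$. Since $\sup_{t<1}|e^{t\Delta}f|\le e\,\MM_Lf$, the atomic decomposition of $h^p$ (see \cite{Go}, and \cite{Ta} for higher moments) gives $f=\sum_j\lambda_ja_j$ in $\mathcal S'$ with $\sum_j|\lambda_j|^p\lesssim\|f\|_{H^p_L}^p$. Here $|a_j|\le|B_j|^{-1/p}\chi_{B_j}$, and the moments of $a_j$ of order at most two vanish if the radius $r_j$ of $B_j$ is less than $1$.

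If $u$ is supported in a ball of radius $R\ge1$, then
\begin{equation}\label{kolm}
\|\MM_Lu\|_p\lesssim R^\alpha\|u\|_1,
\end{equation}
by Kolmogorov's inequality on the doubled ball and \eqref{upper} with $N=2$ outside it. Let $b_m$ be a partial sum of $b$. We claim that $\|\MM_L(b_ma_j)\|_p\lesssim1$ uniformly. For $r_j\ge1$ this follows from \eqref{kolm}. For $r_j<1$, Taylor expansion of the terms with $2^kr_j\le1$ gives an affine function $P$ with $|b_m-P|\lesssim r_j^\alpha$ on $B_j$. Then $\|(b_m-P)a_j\|_1\lesssim1$, so \eqref{kolm} with $R=1$ handles this part. The remainder $Pa_j$ is a bounded multiple of a classical $H^p$ atom, and $\MM_L\le\MM_0$. This proves the claim.

Multiplication by $b_m$ is continuous on $\mathcal S'$, so $\|\MM_L(b_mf)\|_p\lesssim\|f\|_{H^p_L}$. Fatou's lemma gives the same bound for $bf$.
\end{Example}

\end{document}
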